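\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm,esint}
\newcommand{\R}{\mathbb{R}}
\newcommand{\ep}{\varepsilon}
\newcommand{\Ric}{\operatorname{Ric}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\av}{\mathbb{E}}
\newtheorem*{main}{Main Theorem}
\newtheorem*{cor}{Corollary}
\newtheorem{thm}{Theorem}
\renewcommand{\thethm}{\Alph{thm}}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}

\begin{document}
\begin{center}
\LARGE\bf The Shortest Closed Geodesics on a Manifold
of Positive Ricci Curvature and Almost Maximal Volume
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
Among manifolds of almost maximal volume, we characterize the round sphere by a
lower bound on the Ricci curvature and the length of a shortest closed geodesic.
This follows from a systolic inequality which is sharp to first order in the
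volume deficit and requires no bound on the sectional curvature.
\end{abstract}

\section{Introduction}

Throughout, $M$ is a complete connected smooth Riemannian manifold of dimension
$n\ge3$, $k$ is a positive constant, and $S^n_k$ is the round sphere of radius
$1/k$. If the sectional curvature satisfies $K\ge k^2$, Morse theory produces a
closed geodesic of length at most $2\pi/k$. Itokawa and Kobayashi \cite{IK} found
that $S^n_k$ is the only such manifold with no shorter closed geodesic, and they
asked whether a lower bound on the Ricci curvature suffices for this conclusion.
We answer their question affirmatively for all manifolds of almost maximal
volume, the class treated by the volume sphere theorem \cite{CC2}.

\begin{main}
There are positive constants $\ep_0$ and $C$, depending only on $n$, with the
following property. Suppose that $\Ric\ge(n-1)k^2$ and that
$\vol M=(1-\ep)\vol S^n_k$ with $0\le\ep\le\ep_0$. Then $M$ carries a closed
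geodesic whose length $L$ satisfies
\[
1-C\ep\ \le\ \frac{kL}{2\pi}\ \le\ 1-\frac{\ep}{n}+C\ep^{1+\alpha},
\qquad \alpha=\frac1{6n^2}.
\]
In particular, the shortest closed geodesics of $M$ have length at most $2\pi/k$,
and equality holds only if $M$ is isometric to $S^n_k$.
\end{main}

Nothing is assumed about the sectional curvature, the injectivity radius or the
self-intersections of the geodesics. The coefficient $1/n$ is optimal, as the
round sphere of radius $(1-\ep)^{1/n}/k$ shows.

Let us compare this with earlier work. The result for sectional curvature is

\begin{thm}[Itokawa--Kobayashi \cite{IK}, Rademacher \cite{R1}]
If $K\ge k^2$ and no closed geodesic of $M$ is shorter than $2\pi/k$, then $M$ is
isometric to $S^n_k$.
\end{thm}

For Ricci curvature, Rotman \cite{Ro} obtained a bound linear in the dimension,
which was then improved as follows.

\begin{thm}[Rademacher \cite{R2}]
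If $\Ric\ge(n-1)k^2$, then $M$ has a closed geodesic of length at most $n\pi/k$.
\end{thm}

The proofs of both theorems estimate the index of a single geodesic. Under a
Ricci bound this cannot give $2\pi/k$. For instance, let $n=3$ and $k=1$, and
consider a closed geodesic of length $\sqrt5\,\pi$ with normal holonomy $-1$,
along which the curvature operator is parallel with eigenvalues $1/5$ and $9/5$.
The Ricci curvature in its direction is $2$, but its index is only $n-1=2$, like
that of a great circle.

A different approach compares length with volume. Extending a result of
\cite{ABHS} on surfaces, Abbondandolo and Benedetti proved a theorem on Zoll
contact forms which contains

\begin{thm}[\cite{AB}]
A metric on $S^n$ which is sufficiently $C^3$-close to that of $S^n_1$ has a
closed geodesic of length at most $2\pi(\vol/\vol S^n_1)^{1/n}$.
\end{thm}

With Bishop's inequality, this settles the question for smooth perturbations of
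the round metric. The manifolds of the Main Theorem are not of that kind. They
may be arbitrarily close to spaces with conical singularities, and their
curvature is not uniformly bounded. Our estimate says that the inequality of
Theorem C nevertheless holds for them up to an error $O(\ep^{1+\alpha})$. By
Colding's theorem, recalled in \S2, we obtain

\begin{cor}
If $\Ric\ge n-1$ and $M$ is sufficiently close to $S^n_1$ in the
Gromov--Hausdorff distance, then the length $l$ of its shortest closed geodesics
satisfies
\[
0\ \le\ 1-\frac{\vol M}{\vol S^n_1}\ \le\ 2n\Bigl(1-\frac l{2\pi}\Bigr).
\]
\end{cor}

Several ingredients of the proof come from elsewhere. We identify $M$ with the
sphere by the eigenfunction map studied in \cite{Pe,Au,WZ}. Averaging lengths over
great circles goes back to Pu \cite{Pu}; see also \cite{APB}. The decay argument
of \S4 follows the scheme of Cheeger, Jiang and Naber \cite{CJN}, and the idea of
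passing from one curve to another through a moving bridge is adapted from Bangert
\cite{Ba}. The main difficulty is that averaging only controls most curves,
whereas a min-max argument needs control of every curve in a family which covers
$M$, with an error smaller than $\ep$.

We do not settle the question of \cite{IK} without the hypothesis on the volume.
Also, $\ep_0$ is obtained by compactness and is not explicit.

\section{Preliminaries}

This section fixes the notation and lists the known results that we use. We scale
the metric so that $k=1$ and write $S^n=S^n_1$. Every manifold below satisfies
$\Ric\ge n-1$ and $\vol M=(1-\ep)\vol S^n$, where $\ep$ is small in terms of $n$.
The letter $C$ and the symbol $O(\cdot)$ involve constants depending only on $n$.
We write $g$ for the metric, $d$ for the distance, $d_p=d(p,\cdot)$, and $\fint$
for a mean value.

Let $V(r)$ be the volume of a ball of radius $r$ in $S^n$. The Bishop--Gromov
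theorem gives $(1-\ep)V(r)\le\vol B(x,r)\le V(r)$, and the distribution of $d_p$
has density at most $V'$. Hence, if a function $\phi$ on $[0,\pi]$ vanishes on
$(s,\pi]$, then
\begin{equation}\label{BG}
\Bigl|\int_M\phi(d_p)-\int_0^\pi\phi\,V'\Bigr|\le\ep\,V(s)\sup|\phi| .
\end{equation}

\begin{thm}[Colding \cite{Co}; see also \cite{CC1,CC2}]\label{colding}
A sequence $M_j$ of such $n$-manifolds converges to $S^n$ in the
Gromov--Hausdorff sense if and only if $\ep_j\to0$, and then the volume measures
converge as well. If $\ep_j\to0$, $r_j\to0$ and $x_j\in M_j$, then
$(M_j,r_j^{-1}d,x_j)$ converges to $(\R^n,0)$ in the pointed measured sense.
\end{thm}

Let $\lambda_1\le\lambda_2\le\cdots$ be the positive eigenvalues of $-\Delta$.
By the theorem of Lichnerowicz, $\lambda_1\ge n$. Choose eigenfunctions
$f_1,\dots,f_{n+1}$ for the first $n+1$ of them with
$\fint_Mf_if_j=\delta_{ij}/(n+1)$, and put $f=(f_1,\dots,f_{n+1})$.

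\begin{thm}[Wang--Zhao \cite{WZ}]\label{WZ}
For small $\ep$, the map $f/|f|:M\to S^n$ is well defined and is a
diffeomorphism.
\end{thm}

Let $D$ be the closed unit ball of $\R^{n-1}$ and $S^1=\R/2\pi\mathbb Z$. The map
\[
\omega(a,t)=\bigl(\sqrt{1-|a|^2}\,e^{it},\,a\bigr)\in\mathbb C\times\R^{n-1}
\]
identifies $S^n$ with $D\times S^1$, with each circle over $\partial D$ collapsed
to a point. A {\it sweepout} of $M$ is a continuous map $\Gamma:D\times S^1\to M$
which induces a map $S^n\to M$ of degree $\pm1$ and whose loops $\Gamma(a,\cdot)$
are uniformly Lipschitz. Let $W(M)$ be the infimum, over all sweepouts, of the
supremum of the lengths of these loops. Replacing the loops by inscribed broken
geodesics shows that this is the usual min-max value, so we have

\begin{thm}[Birkhoff, Lyusternik--Fet; see \cite{Kl}]\label{birkhoff}
$W(M)$ is the length of a nonconstant closed geodesic. In particular
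$W(S^n)=2\pi$.
\end{thm}

The following estimates are standard consequences of the Ricci and volume bounds.
See \cite{Li,SC} for (a), (b) and (d), and \cite{CC1} for (e). The $L^1$ estimates
in (c) are dual to Stampacchia's $L^\infty$ estimate \cite{St} for the equation
$\Delta\phi=\psi+\operatorname{div}X$, whose proof uses only the Sobolev
inequality.

\begin{prop}\label{ell}
Let $B=B(x,r)$ and $2B=B(x,2r)$, where $0<r\le\pi$.

{\rm(a)} $\fint_B|\phi-\fint_B\phi|^2\le Cr^2\fint_B|\nabla\phi|^2$. On $M$ we
have $\|\phi-\fint_M\phi\|_{n/(n-1)}\le C\|\nabla\phi\|_1$.

{\rm(b)} If $\phi\ge0$ and $\Delta\phi\ge-A\phi$ weakly on $2B$, then
$\sup_B\phi\le C(n,A)\fint_{2B}\phi$.

{\rm(c)} On $M$ we have $\|\nabla\zeta\|_1\le C\|\Delta\zeta\|_1$. If $r\le1$, the
first Dirichlet eigenvalue of $B$ is at least $1/(Cr^2)$, and every
$\zeta\in H^1_0(B)$ whose Laplacian is a measure satisfies
$r^{-2}\|\zeta\|_1+r^{-1}\|\nabla\zeta\|_1\le C|\Delta\zeta|(B)$.

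{\rm(d)} The Green function of $M$ is bounded in absolute value by
$Cd(y,z)^{2-n}$.

{\rm(e)} There is a smooth $\chi:M\to[0,1]$, equal to $1$ on $B$ and supported in
$2B$, with $|\Delta\chi|\le Cr^{-2}$.
\end{prop}

If $\Delta u=-\lambda u$, then (b) applies to both $|u|$ and $|\nabla u|$ with
$A=\lambda$, by the inequalities of Kato and Bochner. We shall also need

\begin{prop}[\cite{X,AH}]\label{harm}
In the convergence to $\R^n$ of Theorem \ref{colding}, let $u_j$ be uniformly
bounded and uniformly Lipschitz functions on balls of a fixed rescaled radius.
If their rescaled Laplacians tend uniformly to $0$, then a subsequence converges
locally uniformly to a harmonic function.
\end{prop}

Finally, we put
\[
Q(\phi)=|\nabla^2\phi+\phi g|^2+\Ric(\nabla\phi,\nabla\phi)-(n-1)|\nabla\phi|^2 .
\]
At each point this is a nonnegative quadratic form in $\phi$. With
$\xi=\Delta\phi+n\phi$, Bochner's formula reads
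\begin{equation}\label{boch}
\tfrac12\Delta\bigl(|\nabla\phi|^2+\phi^2\bigr)
=Q(\phi)+\langle\nabla\xi,\nabla\phi\rangle-\xi\phi .
\end{equation}

\section{Proof of the Main Theorem}

If $\ep=0$, then $M$ is round by the equality case of Bishop's theorem. So let
$\ep>0$. By Theorem \ref{birkhoff} it is enough to show that
\begin{equation}\label{goal}
2\pi(1-C\ep)\le W(M)\le2\pi(1-\ep/n)+C\ep^{1+\alpha}.
\end{equation}
The last assertion of the Main Theorem then follows upon decreasing $\ep_0$.

The proof rests on an estimate which holds at every point and every scale, and
which is linear in $\ep$.

\begin{lem}\label{morrey}
For $i\le n+1$, $x\in M$ and $0<r\le\pi$, we have
$\int_{B(x,r)}Q(f_i)\le C\ep r^{n-2}$.
\end{lem}

We postpone its proof to \S4. That proof uses nothing from the present section
except the next lemma.

\begin{lem}\label{eig}
For $i\le n+1$ we have $n\le\lambda_i\le n+C\ep$, $|f_i|+|\nabla f_i|\le C$ and
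$\int_MQ(f_i)\le C\ep$.
\end{lem}

\begin{proof}
The quadratic form $q(\phi)=\int|\nabla\phi|^2-n\int(\phi-\fint\phi)^2$ is
nonnegative. For $h_p=\cos d_p$ it vanishes on the round sphere, so \eqref{BG}
gives $q(h_p)\le C\ep$ on $M$. By Theorem \ref{colding}, we can choose $n+1$
points $p$ for which the Gram matrix of the functions $h_p-\fint h_p$ is close to
$(\vol S^n)I/(n+1)$. Since $q$ is nonnegative, $q(\phi)\le C\ep\int\phi^2$ on their
span. Hence $\lambda_{n+1}\le n+C\ep$. The second assertion follows from
Proposition \ref{ell}(b), and the third by integrating \eqref{boch}.
\end{proof}

Define symmetric $(n+1)\times(n+1)$ matrices $P$ and $H$ at each point of $M$ by
\[
P_{ij}=\langle\nabla f_i,\nabla f_j\rangle+f_if_j,\qquad H=|f|^{-2}P-I .
\]

\begin{lem}\label{H}
We have $-I\le H\le C\ep I$ and
\[
\int_M|\nabla H|\le C\ep,\qquad \int_M|H|^2\le C\ep^{n/(n-1)},\qquad
\fint_{B(x,r)}|H|\le C\ep\log\frac{2\pi}r
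\]
for all $x\in M$ and $0<r\le\pi$.
\end{lem}

\begin{proof}
For a unit vector $e\in\R^{n+1}$ put $f_e=\langle f,e\rangle$, so that
$\langle Pe,e\rangle=|\nabla f_e|^2+f_e^2$. By \eqref{boch} and Lemma \ref{eig},
\begin{equation}\label{DP}
\Delta\langle Pe,e\rangle=2Q(f_e)+O(\ep),\qquad \fint_MP=I+O(\ep).
\end{equation}
Thus $\|\Delta P\|_1\le C\ep$. Proposition \ref{ell}(c),(a) gives
$\|\nabla P\|_1+\|P-I\|_{n/(n-1)}\le C\ep$. Applying Proposition \ref{ell}(b) to
$(\langle Pe,e\rangle-1)_++\ep$, we get $0\le P\le(1+C\ep)I$.

Let $\psi=|f|^2-1$. Taking $e=f(x)/|f(x)|$ shows that $\psi\le C\ep$. Since $\psi$
has mean zero, $\|\psi\|_1\le C\ep$. Moreover
\[
\tfrac12\Delta\psi=(\tr P-n-1)-(n+1)\psi+O(\ep),\qquad \tr P-n-1\le C\ep .
\]
So Proposition \ref{ell}(b) applies to $(-\psi)_++\ep$ and gives $|\psi|\le C\ep$.
The same equation gives $\|\Delta\psi\|_1\le C\ep$, and hence
$\|\nabla\psi\|_1\le C\ep$. As $H$ is bounded and $n/(n-1)\le2$, all assertions
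but the last follow.

By \eqref{DP} and Lemma \ref{morrey}, $\int_{B(x,s)}|\Delta P|\le C\ep s^{n-2}$
for every $s$. We represent $P$ by the Green function and average over $B(x,r)$.
This gives
\[
\fint_{B(x,r)}|P-I|\le C\ep+C\int_M(r+d_x)^{2-n}|\Delta P| .
\]
The ball $B(x,r)$ and each dyadic annulus around it contribute at most $C\ep$ to
the last integral. Since $|H|\le C(|P-I|+\ep)$, the proof is complete.
\end{proof}

From now on we identify $M$ with $S^n\subset\R^{n+1}$ by Theorem \ref{WZ}. The
subscript $0$ refers to the round metric. Let $H_y$ be the restriction of the
quadratic form $H(y)$ to $T_yS^n=y^\perp$. If $e\perp y$, then $f_e(y)=0$, and so
the gradient of the coordinate function $f_e/|f|$ at $y$ has squared $g$-norm
$|e|^2+\langle He,e\rangle$. Therefore
\[
g(X,X)=\langle(I+H_y)^{-1}X,X\rangle,\qquad
\theta:=\frac{dv_g}{dv_0}=\det(I+H_y)^{-1/2}.
\]
The eigenvalues of $I+H_y$ lie in $(0,1+C\ep]$. Hence, for a round unit vector
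$X$,
\begin{gather}
1-C\ep\le|X|_g\le(1+C\ep)\theta,\qquad |\theta-1|\le C|H|\theta,\label{crude}\\
|X|_g=1-\tfrac12\langle HX,X\rangle+O(|H|^2\theta),\qquad
\theta=1-\tfrac12\tr H_y+O(|H|^2\theta).\label{taylor}
\end{gather}
Indeed, where $|H|\le1/2$, the expansions \eqref{taylor} are Taylor's formula, and
elsewhere all their terms are $O(\theta)$. From \eqref{crude} and Lemma \ref{H} we
also get
\begin{equation}\label{roundint}
\int|\nabla_0H|\,dv_0\le C\ep,\qquad \int|H|^2\theta\,dv_0\le C\ep^{n/(n-1)}.
\end{equation}

The first inequality of \eqref{crude} shows that $d_0\le(1+C\ep)d$ and that
$W(M)\ge(1-C\ep)W(S^n)$. This is the lower bound in \eqref{goal}.

For the upper bound we shall modify the family of circles $\omega(a,\cdot)$. Those
far from the equator are short enough that a rough distance estimate suffices.
Near the equator we use only circles selected by averaging, and we pass from one
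to another on short arcs. The rough estimate is the following. Put
$\eta=\ep\log(1/\ep)$ and $\delta=\ep^4$.

\begin{lem}\label{dist}
For all $x,y$ we have $d(x,y)\le(1+C\eta)\,d_0(x,y)+4\delta$.
\end{lem}

\begin{proof}
The ball $B(x,\delta)$ lies in $B_0(x,(1+C\ep)\delta)$. By \eqref{crude} and Lemma
\ref{H}, its round volume is at least
\[
\vol B(x,\delta)-C\int_{B(x,\delta)}|H|\,dv_g\ge(1-C\eta)V(\delta).
\]
So it covers $B_0(x,\delta)$ except for a set of round volume at most
$C\eta V(\delta)$. If $d_0(x,y)\le\delta$, then $B_0(x,\delta)\cap B_0(y,\delta)$
contains a round ball of radius $\delta/2$, and hence $B(x,\delta)$ meets
$B(y,\delta)$. Thus $B_0(x,\delta)\subset B(x,2\delta)$ for every $x$. Using
\eqref{crude} and Lemma \ref{H} again, we find
$\fint_{B_0(x,\delta)}|\theta-1|\,dv_0\le C\eta$.

Now choose $R$ at random, by Haar measure, among the rotations with
$\|R-I\|\le\delta/2$. For each $z$, the point $Rz$ lies in $B_0(z,\delta)$ and has
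probability density at most $C\delta^{-n}$. So the mean of $\theta(Rz)$ is at most
$1+C\eta$. If $c$ is a shortest round arc from $x$ to $y$, then by \eqref{crude}
some $Rc$ has $g$-length at most $(1+C\eta)d_0(x,y)$. Its endpoints are within
$2\delta$ of $x$ and $y$.
\end{proof}

Next we select the circles. Put
\[
\rho=\ep^{1/2-\alpha},\qquad \beta=\ep^{1/2+2\alpha},\qquad w=\ep^{2\alpha}.
\]
The round unit tangent of $\omega(a,\cdot)$ is the vector $X_t=(ie^{it},0)$, which
does not depend on $a$. Let $G(a,t)$ be its $g$-norm at $\omega(a,t)$, and put
\[
e(a)=\int_0^{2\pi}|G(a,t)-G(0,t)|\,dt .
\]

\begin{lem}\label{good}
After a rotation of $S^n$, we have
\[
\int_0^{2\pi}G(0,t)\,dt\le2\pi(1-\ep/n)+C\ep^{1+\alpha},
\]
and every ball of radius $\beta$ in $\{|a|\le\rho\}$ contains a point with
$e(a)\le C\ep^{1+\alpha}$.
\end{lem}

\begin{proof}
Replace $\omega$ by $R\omega$, and let $\av$ denote the mean over
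$R\in SO(n+1)$. Each pair $(R\omega(a,t),RX_t)$ is uniformly distributed in the
round unit tangent bundle. Since $\fint\theta\,dv_0=1-\ep$, formulas
\eqref{taylor} and \eqref{roundint} give
$\frac12\fint\tr H_y\,dv_0=\ep+O(\ep^{n/(n-1)})$. Therefore
\[
\av\,G(0,t)=1-\ep/n+O(\ep^{n/(n-1)}).
\]
Integrating $\nabla_0H$ along the arc from $R\omega(0,t)$ to $R\omega(a,t)$, we
obtain from the same formulas
\[
\av\,|G(a,t)-G(0,t)|\le C|a|\ep+C\ep^{n/(n-1)}\le C\ep^{1+3n\alpha}
\qquad(|a|\le\rho),
\]
because $3n\alpha=1/(2n)$. Let $Y=(\rho/\beta)^{n-1}\fint_{|a|\le\rho}e(a)\,da$.
As $\rho/\beta=\ep^{-3\alpha}$, we have $\av\,Y\le C\ep^{1+3\alpha}$. Hence there is
a rotation for which
\[
\int_0^{2\pi}G(0,t)\,dt+\ep^{-\alpha}Y\le2\pi(1-\ep/n)+C\ep^{1+2\alpha}.
\]
This gives the first assertion. Since $G\ge1-C\ep$, it also gives
$Y\le C\ep^{1+\alpha}$. The mean of $e$ on any of the balls in question is at most
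$Y$.
\end{proof}

We call such points $a$ {\it good}. Lemma \ref{dist} bounds distances rather than
lengths, so we shall first obtain a family of short polygons. Their sides must
then be chosen continuously, although the injectivity radius is not under
control. The next three lemmas do this.

Paths are defined on $[0,1]$ and carry the uniform topology. A {\it connecting map
at scale $r$} assigns continuously to each pair with $d(x,y)<r$ a
$2d(x,y)$-Lipschitz path from $x$ to $y$.

\begin{lem}\label{glue}
Let $Z$ be an $m$-manifold, possibly with boundary, and put $A=7^m$. Let $\ell$ and
$s$ be positive continuous functions on $Z$ with $As\le\ell$. Assume that $M$ has a
connecting map at a scale greater than every value of $As$. Suppose that $Z$ is
covered by open sets $U$, each carrying a continuous family of
$\ell(a)$-Lipschitz paths $\gamma^U_a$, and that for $a\in U\cap U'$ the paths
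$\gamma^U_a$ and $\gamma^{U'}_a$ have the same endpoints and are $s(a)$-close.

Then there is a continuous family of $(\ell+As)(a)$-Lipschitz paths $\Gamma_a$,
$a\in Z$, with these endpoints, which is $As(a)$-close to every $\gamma^U_a$.
Wherever all the $\gamma^U_a$ are constant, so is $\Gamma_a$.
\end{lem}

\begin{proof}
Suppose that $\gamma$ and $\gamma'$ have the same endpoints, are
$(\ell+s')$-Lipschitz and are $s'$-close, where $s'\le\ell$. For $\tau\in[0,1]$ put
$b=d(\gamma'(\tau),\gamma(\tau))$. Follow $\gamma'$ on $[0,\tau]$, then the
connecting path from $\gamma'(\tau)$ to $\gamma(\tau)$ during a time $2b/\ell$, and
then $\gamma$ on $[\tau,1]$. Rescale the time linearly to $[0,1]$ and call the
result $[\gamma,\gamma']_\tau$. It depends continuously on the data, and it equals
$\gamma$ for $\tau=0$ and $\gamma'$ for $\tau=1$. Its Lipschitz constant is at most
$(\ell+s')(1+2b/\ell)\le\ell+5s'$. The original parameter is shifted by at most
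$2b/\ell$, so the new path is $6s'$-close to $\gamma$.

The cover has a refinement consisting of $m+1$ families of disjoint open sets,
obtained for instance from a fine triangulation. So we may assume that it consists
of sets $U_0,\dots,U_m$ with families $\gamma^0,\dots,\gamma^m$. Choose an open
cover $V_0,\dots,V_m$ and continuous functions $\chi_i:Z\to[0,1]$ with support in
$U_i$ and equal to $1$ on $V_i$. Let $\Gamma^0=\gamma^0$ on $V_0$. Inductively, put
\[
\Gamma^i=[\Gamma^{i-1},\gamma^i]_{\chi_i}\ \text{ on }V_0\cup\dots\cup V_{i-1},
\qquad \Gamma^i=\gamma^i\ \text{ on }V_i ,
\]
where the first expression means $\Gamma^{i-1}$ outside $U_i$. The two definitions
agree on the overlap. By induction, $\Gamma^i$ is $(\ell+7^is)$-Lipschitz and
$7^is$-close to every local path. We take $\Gamma=\Gamma^m$.
\end{proof}

Local families are easy to find. Given $(x_0,y_0)$ and $\tau>0$, divide a shortest
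geodesic from $x_0$ to $y_0$ into equal pieces shorter than the injectivity radius,
and let the two endpoints move. For $(x,y)$ near $(x_0,y_0)$ this gives a
continuous family of $(d(x,y)+\tau)$-Lipschitz broken geodesics from $x$ to $y$.
If $x_0=y_0$ we use a single piece, so that the path is constant when $x=y$.

\begin{lem}\label{connect}
$M$ has a connecting map at a scale $r_0>0$ depending only on $n$.
\end{lem}

\begin{proof}
Let $A=7^{2n}$. There are $\kappa\in(0,1/2)$ and $r_0>0$, depending only on $n$,
with the following property: if $0<d=d(x,y)<2r_0$, any two
$(1+\kappa)d$-Lipschitz paths from $x$ to $y$ are $d/(4A)$-close. Otherwise, by
Theorem \ref{colding}, a rescaled limit would contain two different unit speed
segments with the same endpoints in $\R^n$.

A connecting map exists at the scale of the injectivity radius. Suppose that one
exists at a scale $r\le r_0$. Apply Lemma \ref{glue} to the local families just
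described, with
\[
Z=\{0<d<2r\}\subset M\times M,\qquad \ell=(1+\kappa)d,\qquad s=d/(4A).
\]
The resulting paths are $2d$-Lipschitz, so the family extends continuously to the
diagonal by constant paths. This is a connecting map at scale $2r$. After finitely
many steps the scale exceeds $r_0$.
\end{proof}

\begin{lem}\label{poly}
Let $c:D\times S^1\to M$ be continuous and induce a map $S^n\to M$ of degree one.
Put $t_j=2\pi j/N$ and $x_j(a)=c(a,t_j)$. Suppose that, for all $a$,
\[
\sum_{j=0}^{N-1}d(x_j(a),x_{j+1}(a))\le\ell,\qquad
d(x_j(a),c(a,t))\le s\quad(t_j\le t\le t_{j+1}),
\]
where $\ell\ge1$ and $s>0$ is small in terms of $n$. Then $W(M)\le\ell+Cs$.
\end{lem}

\begin{proof}
Put $\ell_j(a)=d(x_j(a),x_{j+1}(a))+s/N$. Divide $[0,1]$ into consecutive intervals
$I_j(a)$ with lengths proportional to the $\ell_j(a)$. Near each point of $D$ choose
local families of $\ell_j(a)$-Lipschitz paths from $x_j(a)$ to $x_{j+1}(a)$, and
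traverse them on the intervals $I_j(a)$. We arrange that the only neighborhoods
meeting $\partial D$ are those of boundary points, so that the loops over
$\partial D$ are constant.

These loops are $(\ell+s)$-Lipschitz and stay within $2s$ of $x_j(a)$ on $I_j(a)$.
Hence any two of them are $4s$-close. Lemmas \ref{glue} and \ref{connect} give a
continuous family of loops $\Gamma_a$ of length at most $\ell+Cs$, constant over
$\partial D$. It is $Cs$-close to the reparametrization of $c$ which maps $I_j(a)$
linearly onto $[t_j,t_{j+1}]$. Since $d_0\le2d$, short round arcs give a homotopy
between the two. So $\Gamma$ is a sweepout.
\end{proof}

We now construct $c$. Let $\varphi_z$, $z\in\beta\mathbb Z^{n-1}$, be the piecewise
multilinear partition of unity of this lattice, and fix an ordering of the lattice
points. At each $a$, at most $2^{n-1}$ of the $\varphi_z$ are nonzero. If
$|z|\le\rho-\beta$, choose a good point $a_z$ within $\beta$ of $z$. Otherwise put
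$a_z=z$.

Let $u(a,\cdot)$ be the $2\pi$-periodic step function which takes the values $a_z$,
in order, on consecutive subintervals of $[0,2\pi)$ of lengths $2\pi\varphi_z(a)$.
Let $\chi:D\to[0,1]$ be continuous, equal to $1$ for $|a|\le\rho/2$ and to $0$ for
$|a|\ge\rho$. Define
\[
\hat a(a,t)=a+\chi(a)\Bigl(\frac1w\int_t^{t+w}u(a,t')\,dt'-a\Bigr),\qquad
c(a,t)=\omega(\hat a(a,t),t).
\]
The map $c$ is continuous and homotopic to $\omega$, and it agrees with $\omega$ for
$|a|\ge\rho$. We have $|\hat a-a|\le C\beta$ and $|\partial_t\hat a|\le C\beta/w$.
Moreover, $\partial_t\hat a=0$ outside a set $T(a)$ consisting of at most $2^{n-1}$
arcs of length $w$. Consequently
\begin{equation}\label{speed}
|\partial_tc|_0\le\sqrt{1-|\hat a|^2}+C|\partial_t\hat a|^2,\qquad
\int_0^{2\pi}|\partial_t\hat a|^2dt\le\frac{C\beta^2}{w}=C\ep^{1+2\alpha}.
\end{equation}
Take $N=\lceil\ep^{-2}\rceil$. By Lemma \ref{dist}, the second hypothesis of Lemma
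\ref{poly} holds with $s=C\ep^2$. It remains to estimate the perimeter
$\Pi(a)=\sum_jd(x_j(a),x_{j+1}(a))$. Note that $N\delta\le2\ep^2$. There are two
cases.

\medskip\noindent
(A) $|a|\ge\rho/2$. Then $|\hat a|\ge\rho/4$, so Lemma \ref{dist} and \eqref{speed}
give
\[
\Pi(a)\le(1+C\eta)\bigl(2\pi(1-\rho^2/32)+C\ep^{1+2\alpha}\bigr)+4N\delta
\le2\pi(1-\ep/n).
\]
Here we used that $\rho^2=\ep^{1-2\alpha}$ is much larger than $\eta$.

\medskip\noindent
(B) $|a|\le\rho/2$. Let $T'$ be the union of the intervals $[t_j,t_{j+1}]$ which
meet $T(a)$. Its measure satisfies $|T'|\le Cw$. On each of the other intervals,
$\hat a$ is constant and equal to one of at most $2^{n-1}$ good points. There we
bound the distance by the $g$-length of the circular arc. These intervals
contribute at most
\[
\int_{S^1\setminus T'}G(0,t)\,dt+C\ep^{1+\alpha}.
\]
By Lemma \ref{dist}, \eqref{speed} and the bound $G\ge1-C\ep$, the intervals in $T'$
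contribute at most
\[
(1+C\eta)\bigl(|T'|+C\ep^{1+2\alpha}\bigr)+4N\delta
\le\int_{T'}G(0,t)\,dt+C\eta w+C\ep^{1+2\alpha}.
\]
Since $\eta w\le\ep^{1+\alpha}$, Lemma \ref{good} gives
$\Pi(a)\le2\pi(1-\ep/n)+C\ep^{1+\alpha}$.

\medskip
Lemma \ref{poly} now yields the upper bound in \eqref{goal}. Only Lemma
\ref{morrey} is left to prove.

\section{Proof of Lemma 1}

Fix $i\le n+1$, and write $u=f_i$ and $\lambda=\lambda_i$. By Lemma \ref{eig},
$0\le\lambda-n\le C\ep$. By a {\it solution} on an open set we mean a function $v$
with $\Delta v=-\lambda v$ there. For a fixed center $x$, put
\[
E(v,r)=r^2\fint_{B(x,r)}Q(v).
\]
Then $E(\cdot,r)^{1/2}$ is a seminorm, and we must show that $E(u,r)\le C\ep$. If
$v$ is a solution on $B(x,2r)$ and $r\le1$, integrating \eqref{boch} against the
cutoff function of Proposition \ref{ell}(e) gives
\begin{equation}\label{cacc}
E(v,r)\le C\fint_{B(x,2r)}\bigl(|\nabla v|^2+v^2\bigr).
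\end{equation}

We first construct solutions of small energy on an arbitrary small ball. This is
where the volume of that ball is used.

\begin{lem}\label{local}
Let $r$ be small in terms of $n$, and let $d(x,p)\le2r$. There is a solution $b_p$
on $B(x,8r)$ such that
\[
\sup_{B(x,4r)}|\nabla b_p|\le Cr,\qquad
\fint_{B(x,8r)}|b_p-\cos d_p|\le C\ep r^2,\qquad E(b_p,r)\le C\ep r^2 .
\]
\end{lem}

\begin{proof}
Let $h=\cos d_p$. By Laplacian comparison, $\mu=\Delta h+nh$ is a nonnegative
measure. Take a smooth $\phi\ge0$, equal to $1$ on $[0,10r]$ and to $0$ beyond
$20r$, with $|\phi|+r|\phi'|\le C$. Then
\[
\mu(B(p,10r))\le\int_M\phi(d_p)\,d\mu=\int_M(\phi'\sin+n\phi\cos)(d_p)
\le C\ep r^n .
\]
The last step is \eqref{BG}, since the integrand is bounded and the integral
vanishes on the round sphere. So $(\Delta+\lambda)h$ has total variation at most
$C\ep r^n$ on $B=B(x,8r)$.

By Proposition \ref{ell}(c), for small $r$ there is a solution $b_p=h+\zeta$ with
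$\zeta\in H^1_0(B)$. We have $\Delta\zeta=-\lambda\zeta-(\Delta+\lambda)h$. Applying
the same proposition and absorbing the term $\lambda\|\zeta\|_1$, we get
\[
\|\zeta\|_1\le C\ep r^{n+2},\qquad \|\nabla\zeta\|_1\le C\ep r^{n+1}.
\]
As $|\nabla h|\le Cr$ on $B$, Proposition \ref{ell}(b) gives $|b_p|\le C$ and
$|\nabla b_p|\le Cr$ on $B(x,4r)$. Since $|\nabla h|^2+h^2=1$ almost everywhere,
\[
\int_{B(x,2r)}\bigl||\nabla b_p|^2+b_p^2-1\bigr|
\le C\bigl(r\|\nabla\zeta\|_1+\|\zeta\|_1\bigr)\le C\ep r^{n+2}.
\]
Integrating \eqref{boch} against the cutoff function now gives
$\int_{B(x,r)}Q(b_p)\le C\ep r^n$.
\end{proof}

\begin{lem}\label{decay}
There are $\tau\in(0,1)$, $r_1>0$ and $C_1$, depending only on $n$, such that for
small $\ep$, all $x\in M$ and all $r\le r_1$,
\[
E(u,\tau r)\le\tfrac12E(u,r)+C_1\ep .
\]
\end{lem}

\begin{proof}
Fix $\tau\le1/16$, to be specified at the end. In this proof $C$ is independent of
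$\tau$. If the assertion fails for this $\tau$, there is a sequence of manifolds,
points and radii, whose index we suppress, along which $\ep\to0$, $r\to0$ and
\[
m^2:=E(u,\tau r)>0,\qquad E(u,r)\le2m^2,\qquad \ep=o(m^2).
\]
After rescaling by $1/r$, the sequence converges to $\R^n$. We denote the
coordinates there by $y_1,\dots,y_n$ and the standard basis by $e_1,\dots,e_n$.

Choose points $p_j\to e_j$ and $q_j\to\tau e_j$. By Lemma \ref{local}, the functions
$(1-b_p)/r^2$ are uniformly Lipschitz in the rescaled metric and are close to
$(1-\cos d_p)/r^2$ in the mean. For $p=x$ and $p=p_j$ they therefore converge
uniformly on $B(x,2r)$ to $|y|^2/2$ and $|y-e_j|^2/2$. Put
\[
v_0=b_x,\qquad
v_j=\frac1r\Bigl(b_{p_j}-\frac{b_{p_j}(x)}{b_x(x)}\,b_x\Bigr)\quad(1\le j\le n).
\]
Then $v_0\to1$, $v_j(x)=0$ and $v_j/r\to y_j$. Also $E(v_j,r)\le C\ep$ for
$0\le j\le n$.

Let $c_0=u(x)/v_0(x)$. The function $u-c_0v_0$ vanishes at $x$ and has bounded
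gradient. Since $v_j(q_l)/r\to\tau\delta_{jl}$, there are coefficients
$c_1,\dots,c_n$, bounded along the sequence, for which the solution
\[
v=u-\sum_{j=0}^nc_jv_j
\]
vanishes at $x,q_1,\dots,q_n$. Both $E(u-v,r)$ and $E(u-v,\tau r)$ are bounded by a
multiple of $\ep$, and so are $o(m^2)$. Far out in the sequence we thus have
\begin{equation}\label{two}
E(v,r)\le3m^2,\qquad E(v,\tau r)\ge m^2/2 .
\end{equation}

Let $J^2=\fint_{B(x,r)}|\nabla v|^2$. Then $J>0$ by \eqref{two}, since $v(x)=0$.
Proposition \ref{ell}(b) gives $|\nabla v|\le CJ$ on $B(x,r/2)$. By Proposition
\ref{harm}, a subsequence of $v/(rJ)$ converges to a $C$-Lipschitz harmonic
function on the Euclidean ball of radius $1/2$. The limit vanishes at $0$ and at
the points $\tau e_j$, and its second derivatives are at most $C$ on the ball of
radius $1/4$. So its gradient at $0$ is at most $C\tau$, and for
$\tau\le s\le1/4$ the limit is bounded by $Cs^2$ on the ball of radius $s$. For each
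fixed $s$ in this range, we conclude that eventually
\begin{equation}\label{small}
\sup_{B(x,sr)}|v|\le Cs^2rJ,\qquad \fint_{B(x,sr/2)}|\nabla v|^2\le Cs^2J^2 .
\end{equation}
The second inequality follows from the first by the usual energy estimate for
solutions.

We claim that $J\le Cm$. By the Poincar\'e inequality and the bound on $v$ in
$B(x,r/2)$, we have $\fint_{B(x,r)}v^2\le Cr^2J^2$. Also
$|\nabla^2v|^2\le2Q(v)+2nv^2$. If $\bar J$ is the mean of $|\nabla v|$ on $B(x,r)$,
the Poincar\'e inequality for $|\nabla v|$ and \eqref{two} therefore give
\[
\fint_{B(x,r)}\bigl(|\nabla v|-\bar J\bigr)^2\le C(m^2+r^4J^2).
\]
Using this on $B(x,r)$, and then on $B(x,sr/2)$ together with \eqref{small}, we get
\[
J\le\bar J+C(m+r^2J)\le CsJ+Cs^{-n/2}(m+r^2J).
\]
Choose $s=s_0(n)\le1/4$ so that $Cs_0\le1/2$, and require $4\tau\le s_0$. As
$r\to0$, the claim follows.

Finally, apply \eqref{cacc} at radius $\tau r$, and \eqref{small} with $s=4\tau$.
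This gives
\[
m^2/2\le E(v,\tau r)\le C\tau^2J^2\le C\tau^2m^2 ,
\]
which is impossible when $\tau$ is small enough in terms of $n$.
\end{proof}

For $\tau r_1\le r\le\pi$, Lemma \ref{eig} gives $E(u,r)\le C\ep$. Iterating Lemma
\ref{decay} extends this bound to all smaller $r$. Lemma \ref{morrey} is proved,
and with it the Main Theorem. \hfill$\Box$

\end{document}
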